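# Counting commuting pairs in classical Lie algebras by varying the form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fulman and Guralnick extended the Feit–Fine count of commuting matrices to the finite unitary and symplectic Lie algebras, and to nilpotent pairs. We give a short proof of all these formulas by linear algebra. Instead of fixing a form and classifying the operators that preserve it, we fix an operator and count the forms it preserves. Its contribution is then a ratio of two probabilities that a random matrix is invertible. No unitary or symplectic orbit is classified and no centralizer order is computed. The same argument gives an orthogonal analogue and product formulas in characteristic two.

## 1. Introduction

For $|z|<1$ put
$$(a;z)_m=\prod_{l=0}^{m-1}(1-az^l),\qquad e(w;z)=\prod_{l\ge0}\frac1{1-wz^l}.$$

**Theorem 1** (Feit–Fine, Fulman–Guralnick). *Let $c(\mathfrak g)$ be the number of ordered commuting pairs in $\mathfrak g$, and let $s=q$. Then*
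$$\sum_{n\ge0}\frac{c(\mathfrak{gl}_n(q))}{|\mathrm{GL}_n(q)|}u^n=\prod_{i\ge1}e(su^i;q^{-1}),\tag{GL}$$
$$\sum_{n\ge0}\frac{c(\mathfrak{gu}_n(q))}{|\mathrm{GU}_n(q)|}u^n=\prod_{i\ge1}e(su^i;-q^{-1}),\tag{U}$$
$$\sum_{n\ge0}\frac{c(\mathfrak{sp}_{2n}(q))}{|\mathrm{Sp}_{2n}(q)|}u^n=\prod_{i\ge1}(1+u^i)\,e(su^i;q^{-2})\qquad(q\text{ odd}).\tag{Sp}$$
*If $c$ counts only pairs of nilpotent elements, the same formulas hold with $s=q^{-1}$.*

### Previous proofs

Formula (GL) for all pairs is due to Feit and Fine [FF]. It was reproved by Bryan and Morrison [BM] and by Fulman and Guralnick [FG]; see also Huang [H]. The other five formulas are proved in [FG], and I know of no other proof in the unitary or symplectic case.

That proof finds the number of elements of each type and the size of their centralizers, and multiplies the two.

- The unitary case uses the Taussky–Zassenhaus theorem, the Lang–Steinberg theorem, and the structure of centralizers as algebraic groups.
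- The symplectic case uses the classification of nilpotent orbits, their centralizer dimensions, the correspondence between nilpotent and unipotent elements, and the sizes of unipotent classes, which go back to Wall [W].
- The nilpotent formulas also use the Steinberg–Lehrer count of nilpotent elements, and results of Richardson and Liebeck–Seitz on centralizers.

Recent work of May and Yang [MY] on $\mathfrak{sp}_{2n}$ in characteristic two, and of Fulman, Guralnick and Stong [FGS] on numbers of orbits, also rests on classifying orbits.

### What is new

The proof below uses none of the results in that list. They are replaced by one double count (Proposition 4): an operator, viewed as a $K[t]$-module $M$, contributes
$$\frac{\Pr(\text{a random invariant form on }M\text{ is nondegenerate})}{\Pr(\text{a random endomorphism of }M\text{ is invertible})}.$$
Both probabilities can be read off from diagonal blocks. This treats the unitary and symplectic cases together, and nilpotent pairs then follow from Fitting's lemma.

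We assume only the structure theorem for $K[t]$-modules and the uniqueness of a nondegenerate Hermitian or alternating form of given dimension. The proof occupies Sections 2–5.

For odd $q$ the same lines prove, for both meanings of $(c,s)$, that
$$\sum_{B}\frac{c(\mathfrak o(B))}{|\mathrm O(B)|}u^{\dim B}=\prod_{i\ge1}(1+u^{2i-1})\,e(su^{2i};q^{-2}),\tag{O}$$
where $B$ runs over isometry classes of nondegenerate symmetric forms. The orthogonal case is omitted in [FG] as tedious. An appendix, not needed for Theorem 1, treats characteristic two.

Several ingredients are borrowed. The final summation over polynomials follows [FG], and our proof of (GL) for all pairs is theirs with the cancelling centralizer formulas removed. The use of Fitting's lemma comes from [FF]. Reducing forms to residue fields is classical [W, Mi]. Counting all pairings on a fixed module is familiar from Cohen–Lenstra theory [CKLPW].

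## 2. Standard facts and the general linear case

Infinite products converge coefficientwise, and "random" means uniformly distributed. Let $K$ be a finite field and $R=K[t]$. The letter $\phi$ denotes a monic irreducible polynomial in $R$.

The $q$-binomial theorem states that
$$\sum_{m\ge0}\frac{(a;z)_m}{(z;z)_m}w^m=\frac{e(w;z)}{e(aw;z)}.\tag{1}$$
Indeed, both sides have constant term $1$ and satisfy $(1-w)S(w)=(1-aw)S(zw)$. The case $a=0$ is Euler's identity $\sum_m w^m/(z;z)_m=e(w;z)$.

Unique factorization in $R$ gives
$$\prod_\phi\frac1{1-v^{\deg\phi}}=\frac1{1-|K|v},\qquad\text{hence}\qquad\prod_\phi e(v^{\deg\phi};z^{\deg\phi})=e(|K|v;z).\tag{2}$$

A random $m\times m$ matrix over a finite field $E$ is invertible with probability $\rho_m=(|E|^{-1};|E|^{-1})_m$. The analogues with symmetry are also well known (see for example [Ma]).

**Lemma 2.** *A random $m\times m$ matrix of each type below is invertible with the stated probability $p_m$.*

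| type | $E$ | $p_m$ | $\sum_m (p_m/\rho_m)w^m$ |
|---|---|---|---|
| Hermitian or skew-Hermitian | $\mathbb F_{Q^2}$ | $(Q^{-1};-Q^{-1})_m$ | $e(w;-Q^{-1})$ |
| symmetric | $\mathbb F_Q$ | $(Q^{-1};Q^{-2})_{\lceil m/2\rceil}$ | $(1+w)\,e(w^2;Q^{-2})$ |
| alternating | $\mathbb F_Q$ | $(Q^{-1};Q^{-2})_{m/2}$, or $0$ if $m$ is odd | $e(w^2;Q^{-2})$ |

*Proof.* Let $\alpha$ be the probability that the entry $H_{11}$ is zero, so $\alpha=1/Q,\ 1/Q,\ 1$ respectively. If $H_{11}\ne0$, take its Schur complement. If $H_{11}=0$ but some $H_{1j}\neq0$, take the Schur complement of the invertible principal submatrix on $\{1,j\}$, with $j$ least. In each case the complement is random of the same type. So
$$p_m=(1-\alpha)p_{m-1}+\alpha(1-|E|^{1-m})p_{m-2},$$
and the stated values satisfy this recursion.

When it is nonzero, $p_m/\rho_m$ equals $1/(-Q^{-1};-Q^{-1})_m$ in the first row and $1/(Q^{-2};Q^{-2})_{\lfloor m/2\rfloor}$ in the others. Euler's identity gives the last column. ∎

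A *module* means a finite $R$-module, that is, a finite-dimensional $K$-space with an operator $x$. Every module has a decomposition
$$M=\bigoplus_f M_f,\qquad M_f=(R/f)^{m_f},$$
where $f=\phi^i$ runs over the prime powers. The multiplicities $m_f$ classify $M$.

**Lemma 3.** *A homomorphism $h:M\to N$ is bijective if and only if each diagonal block $h_f:M_f\to N_f$ is an invertible matrix modulo $\phi$.*

*Proof.* For fixed $\phi$, the map $h$ respects the submodules
$$M^{(i)}=\phi^{i-1}M\cap\ker\phi=\bigoplus_{j\ge i}\phi^{j-1}M_{\phi^j}.$$
On $M^{(i)}/M^{(i+1)}$ it induces $h_{\phi^i}\bmod\phi$. If $h$ is bijective, so are these induced maps. Conversely, if they are all bijective, then $\dim M=\dim N$ and $h$ is injective on every $\ker\phi$. Every nonzero submodule meets some $\ker\phi$ nontrivially, so $\ker h=0$. ∎

The diagonal blocks of a random endomorphism are independent and random. Therefore
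$$P(M):=\frac{|\operatorname{Aut}M|}{|\operatorname{End}M|}=\prod_f\rho_{m_f},\tag{3}$$
where $\rho_{m_f}$ is taken over the field $R/\phi$.

**Proof of (GL) for all pairs.** Take $K=\mathbb F_q$. An $n$-dimensional module $M$ arises from $|\mathrm{GL}_n(q)|/|\operatorname{Aut}M|$ matrices $x$. Each of them commutes with $|\operatorname{End}M|$ matrices $y$. By (3), Euler's identity and (2), the left side of (GL) is
$$\sum_M\frac{u^{\dim M}}{P(M)}=\prod_i\prod_\phi e(u^{i\deg\phi};q^{-\deg\phi})=\prod_i e(qu^i;q^{-1}).\qquad∎$$

## 3. Varying the form

From now on, either $K=\mathbb F_{q^2}$ and $\bar a=a^q$, or $K=\mathbb F_q$ with $q$ odd and $\bar a=a$. Fix $\gamma\in K$ with $\gamma+\bar\gamma=1$, and fix $\varepsilon=\pm1$.

A *form* $B$ is linear in its first variable and conjugate-linear in its second. Put $B^\dagger(v,w)=\overline{B(w,v)}$, and call $B$ an *$\varepsilon$-form* if $B^\dagger=\varepsilon B$. A nondegenerate $\varepsilon$-form has an isometry group $G(B)$ and a Lie algebra
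$$\mathfrak g(B)=\{x: B(xv,w)+B(v,xw)=0\text{ for all }v,w\}.$$

Let $T_n$ be the number of triples $(B,x,y)$ in which $B$ is a nondegenerate $\varepsilon$-form on $K^n$ and $x,y\in\mathfrak g(B)$ commute. Grouping triples by the isometry class of $B$ gives
$$F(u):=\sum_n\frac{T_n\,u^n}{|\mathrm{GL}_n(K)|}=\sum_{[B]}\frac{c(\mathfrak g(B))}{|G(B)|}u^{\dim B}.$$
For $K=\mathbb F_{q^2}$ and $\varepsilon=1$, this is the left side of (U). For $K=\mathbb F_q$ it is the left side of (O) if $\varepsilon=1$, and of (Sp) with $u^2$ in place of $u$ if $\varepsilon=-1$.

We now group the triples by $x$ instead. Give $R$ the involution $g^*(t)=\bar g(-t)$. Call a form on a module $M$ *invariant* if $B(gv,w)=B(v,g^*w)$ for all $g\in R$; this is the condition defining $x\in\mathfrak g(B)$. Let $\mathcal B(M)$ be the additive group of invariant forms and $\mathcal B_\varepsilon(M)$ its subgroup of $\varepsilon$-forms. Let $P_\varepsilon(M)$ be the proportion of nondegenerate forms in $\mathcal B_\varepsilon(M)$.

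**Proposition 4.** *Summing over isomorphism classes of modules,*
$$F(u)=\sum_M\frac{P_\varepsilon(M)}{P(M)}\,u^{\dim M}.$$
*The term for $M$ counts the triples in which $x$ defines $M$. If $y$ is required to be invertible, that term is multiplied by $P_{-\varepsilon}(M)$.*

*Proof.* Fix $x$ defining $M$. There are $P_\varepsilon(M)\,|\mathcal B_\varepsilon(M)|$ choices of $B$. We may assume there is at least one.

For any such $B$, the map $y\mapsto B(y\,\cdot\,,\cdot)$ is a bijection from operators to forms. Under it:

- $y$ commutes with $x$ exactly when the form is invariant;
- $y\in\mathfrak g(B)$ exactly when the form is a $(-\varepsilon)$-form;
- $y$ is invertible exactly when the form is nondegenerate.

So $|\operatorname{End}M|=|\mathcal B(M)|$, and there are $|\mathcal B_{-\varepsilon}(M)|$ choices of $y$, of which a proportion $P_{-\varepsilon}(M)$ are invertible.

The additive map $C\mapsto C+\varepsilon C^\dagger$ from $\mathcal B(M)$ to $\mathcal B_\varepsilon(M)$ has kernel $\mathcal B_{-\varepsilon}(M)$. It is onto, because it sends $\gamma C$ to $C$ whenever $C\in\mathcal B_\varepsilon(M)$. Hence
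$$|\mathcal B_\varepsilon(M)|\,|\mathcal B_{-\varepsilon}(M)|=|\operatorname{End}M|.$$
Thus $x$ lies in $P_\varepsilon(M)\,|\operatorname{End}M|$ triples. There are $|\mathrm{GL}_n(K)|/|\operatorname{Aut}M|$ operators $x$ defining $M$, and the result follows. ∎

## 4. Proof of (U), (Sp) and (O) for all pairs

For monic $g$, let $g'=(-1)^{\deg g}g^*$. This is a multiplicative involution on monic polynomials.

### Step 1. Nondegeneracy is decided block by block

For $f=\phi^i$, let $\tau:R/f\to K$ take the coefficient of $t^{\deg f-1}$ in the remainder modulo $f$. The pairing $\tau(ab^*)$ on $R/f\times R/f'$ is perfect, since a nonzero remainder $a$ has $\tau(at^{\deg f-1-\deg a})\ne0$.

An invariant form $B$ is the same as a homomorphism $v\mapsto B(v,\cdot)$ from $M$ to the module $M^\vee$ of conjugate-linear functionals, where $(g\lambda)(w)=\lambda(g^*w)$. The pairing above identifies $(M_{f'})^\vee$ with $(R/f)^{m_{f'}}$. So on $M_f\times M_{f'}$ we have
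$$B(v,w)=\tau(v^{\mathsf T}H_f\,w^*)$$
for a unique matrix $H_f$ over $R/f$. The matrices $H_f^{\mathsf T}$ are the diagonal blocks of $M\to M^\vee$. By Lemma 3, $B$ is nondegenerate exactly when every $H_f$ is invertible modulo $\phi$.

The condition $B^\dagger=\varepsilon B$ only relates the restriction to $M_f\times M_g$ with the restriction to $M_g\times M_f$. So for random $B\in\mathcal B_\varepsilon(M)$, the blocks belonging to different sets $\{f,f'\}$ are independent. By (3) and Proposition 4, $F(u)$ is a product with one factor for each set $\{f,f'\}$.

### Step 2. The factors

Put $r=|K|^{1/2}$.

Suppose first that $\phi\ne\phi'$. Then $H_f$ is an unconstrained random matrix. Invertibility of either $H_f$ or $H_{f'}$ says that $B$ pairs $M_f$ and $M_{f'}$ perfectly. So we need $m_f=m_{f'}=m$, and the contribution to $P_\varepsilon(M)/P(M)$ is $\rho_m/\rho_m^2$. By Euler's identity the factor is
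$$e(u^{id};r^{-d}),\qquad d=\deg(\phi\phi').\tag{4}$$

Now suppose that $\phi=\phi'$. Since $\tau(a^*)=(-1)^{\deg f-1}\overline{\tau(a)}$, the constraint on $H=H_f$ is
$$H^{*\mathsf T}=\delta H,\qquad \delta=\varepsilon(-1)^{\deg f-1}.$$
Every solution modulo $\phi$ lifts to a solution modulo $f$: take any lift $X$ and use $\gamma X+\delta(\gamma X)^{*\mathsf T}$. Reduction is additive, so $H\bmod\phi$ is a random solution over the field $R/\phi$.

If $*$ is nontrivial on $R/\phi$, this matrix is Hermitian or skew-Hermitian. By Lemma 2 the factor is
$$e(u^{id};-r^{-d}),\qquad d=\deg\phi.\tag{5}$$

The involution is trivial on $R/\phi$ only when $K=\mathbb F_q$ and $\phi=t$. Call this prime *exceptional*. The matrix is then symmetric or alternating according to the sign $\delta$, and by Lemma 2 the factor is
$$\theta_i\,e(u^{2i};q^{-2}),\qquad \theta_i=\begin{cases}1+u^i&\text{if }(-1)^{i-1}=\varepsilon,\\ 1&\text{otherwise.}\end{cases}\tag{6}$$

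### Step 3. The product

Let $\pi$ run over the polynomials $\phi\phi'$ in (4), with $\chi(\pi)=1$, and the polynomials $\phi$ in (5), with $\chi(\pi)=-1$. By the definition of $e$, the factors (4) and (5) for a fixed $i$ multiply to
$$\prod_{l\ge0}Z_l(u^ir^{-l}),\qquad\text{where}\quad Z_l(v)=\prod_\pi\frac1{1-\chi(\pi)^l\,v^{\deg\pi}}.\tag{7}$$
The series $Z_l$ depends only on the parity of $l$. By unique factorization, $Z_0$ counts by degree the monic polynomials $g=g'$ with no exceptional factor. Comparing factors also gives
$$Z_0(v)Z_1(v)=\prod_{\phi\text{ not exceptional}}\frac1{1-v^{2\deg\phi}},$$
which is evaluated by (2).

*Case $K=\mathbb F_{q^2}$.* The condition $g=g'$ leaves $q$ choices for each non-leading coefficient. So $Z_0=1/(1-qv)$ and $Z_0Z_1=1/(1-q^2v^2)$, whence $Z_1=1/(1+qv)$. Thus (7) equals $e(qu^i;-q^{-1})$. This proves (U).

*Case $K=\mathbb F_q$.* Here $Z_0$ counts monic polynomials in $t^2$ with nonzero constant term. So $Z_0=(1-v^2)/(1-qv^2)=Z_0Z_1$, whence $Z_1=1$. Thus (7) equals $e(qu^{2i};q^{-2})/e(u^{2i};q^{-2})$. Multiplying by (6) gives
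$$F(u)=\prod_{i\ge1}\theta_i\,e(qu^{2i};q^{-2}).$$
For $\varepsilon=-1$ this is (Sp) in the variable $u^2$. For $\varepsilon=1$ it is (O). ∎

## 5. Nilpotent pairs

Define $F_{\rm all}$, $F_{\rm nil}$ and $F_{\rm inv}$ like $F$, but with $x$ nilpotent and with $y$ respectively arbitrary, nilpotent and invertible. In the general linear case, omit $B$. We want $F_{\rm nil}$.

The Fitting decomposition $K^n=\ker y^n\oplus\operatorname{im}y^n$ is stable under $x$. It is orthogonal, because $B(v,y^nw)=\pm B(y^nv,w)$. So every triple is uniquely the direct sum of a triple with $y$ nilpotent and a triple with $y$ invertible. There are $|\mathrm{GL}_n(K)|/(|\mathrm{GL}_k(K)|\,|\mathrm{GL}_{n-k}(K)|)$ ordered decompositions of $K^n$ with dimensions $k$ and $n-k$. Hence
$$F_{\rm all}=F_{\rm nil}\,F_{\rm inv}.$$

Put
$$(w,z)=(u^i,q^{-1}),\qquad(u^i,-q^{-1}),\qquad(u^{2i},q^{-2})$$
in the general linear, unitary, and symplectic or orthogonal cases respectively. In the first two cases put $\theta_i=1$.

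Since $x$ is nilpotent, only the prime powers $f=t^i$ occur. The factor of $F_{\rm all}$ at $t^i$ was found above to be $\theta_i\,e(w;z)$. We claim that the factor of $F_{\rm inv}$ at $t^i$ is
$$\sum_{k\ge0}\frac{(q^{-1};z)_k}{(z;z)_k}\,w^k.\tag{8}$$

In the general linear case every module has weight $|\operatorname{Aut}M|/|\operatorname{Aut}M|=1$, which agrees with (8). In the other cases, Proposition 4 and Step 2 give multiplicity $m$ the weight $p_m^+p_m^-/\rho_m$, where $p_m^\pm$ is the probability in Lemma 2 for $\delta=\pm1$.

- In the unitary case this weight is the coefficient in (8) with $k=m$.
- For $K=\mathbb F_q$, one matrix is symmetric and the other is alternating. The weight vanishes unless $m=2k$, and is then again the coefficient in (8).

This proves the claim. By (1), the series (8) equals $e(w;z)/e(w/q;z)$. So the $i$th factor of $F_{\rm nil}=F_{\rm all}/F_{\rm inv}$ is $\theta_i\,e(w/q;z)$. This gives (GL), (U), (Sp) and (O) with $s=q^{-1}$, and completes the proof of Theorem 1. ∎

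The asymptotic statements in [FG] are read off, as there, from the simple pole at $u=1/q$ of the products with $s=q$.

## Appendix. Characteristic two

Let $q$ be even and let $B$ be a nondegenerate alternating form on $\mathbb F_q^{2n}$. Then $\mathfrak{sp}_{2n}$ consists of the $x$ for which $B(x\,\cdot\,,\cdot)$ is symmetric. The Lie algebra $\mathfrak{so}_{2n}$ of any quadratic form with polar form $B$ consists of the $x$ for which $B(x\,\cdot\,,\cdot)$ is alternating.

May and Yang [MY] express the symplectic series as an Euler product whose coefficients are sums over nilpotent orbits, evaluated using the classification of Hesselink and Liebeck–Seitz. Varying the form gives closed products, which I have not seen elsewhere.

**Theorem 5.** *Let $q$ be even, let $c$ count all commuting pairs, and let $b_i$ be the largest odd integer at most $i$. Then*
$$\sum_{n\ge0}\frac{c(\mathfrak{sp}_{2n}(q))}{|\mathrm{Sp}_{2n}(q)|}u^n=\prod_{i\ge1}\frac{e(q^{b_i}u^i;q^{-2})}{1-q^{i+1}u^i},\qquad
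\sum_{n\ge0}\frac{c(\mathfrak{so}_{2n}(q))}{|\mathrm{Sp}_{2n}(q)|}u^n=\prod_{i\ge1}e(q^{-b_i}u^i;q^{-2}).$$

*Proof.* Take $K=\mathbb F_q$; the involution on $R$ is now trivial. We count triples $(B,x,y)$ with $B$ nondegenerate and alternating, weighted by $u^{\dim M}$ as before. At the end we replace $u^2$ by $u$.

Fix a decomposition of $M$ into cyclic summands $R/f$, with $f=\phi^i$ and $d=\deg\phi$. Let $\mathcal S$ be the group of symmetric invariant forms and $\mathcal A$ the subgroup of alternating ones. Let $\mathcal Z\subseteq\mathcal A$ consist of the forms in $\mathcal S$ that restrict to zero on each cyclic summand.

Every invariant form on $R/f$ is $\tau(hvw)$ for some $h\in R/f$, so it is symmetric. Hence $C\mapsto C+C^\dagger$ maps $\mathcal B(M)$ onto $\mathcal Z$ with kernel $\mathcal S$. Since $M\cong M^\vee$, this gives
$$|\mathcal S|\,|\mathcal Z|=|\operatorname{End}M|.$$

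For $B\in\mathcal S$ the map $v\mapsto B(v,v)$ is additive. So $B\in\mathcal A$ exactly when, on each cyclic summand, $h$ lies in
$$D_f=\{h:\tau(hv^2)=0\text{ for all }v\}.$$
Squaring on $R/f$ is additive with kernel $(\phi^{\lceil i/2\rceil})$. The squares therefore form a $K$-subspace of dimension $d\lceil i/2\rceil$, and $\dim D_f=d\lfloor i/2\rfloor$. So each cyclic summand contributes a factor $q^{d\lfloor i/2\rfloor}$ to $[\mathcal A:\mathcal Z]$ and a factor $q^{d\lceil i/2\rceil}$ to $[\mathcal S:\mathcal A]$.

The space $D_f$ is stable under multiplication by squares, so its image in the perfect field $R/\phi$ is zero or everything. Taking orthogonal complements, the image is zero exactly when every multiple of $\phi^{i-1}$ in $R/f$ is a square, that is, when $i$ is odd. So for random $B\in\mathcal A$, the matrix $H_f\bmod\phi$ is random alternating for odd $i$ and random symmetric for even $i$. For random $B\in\mathcal Z$ it is always random alternating.

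*Symplectic case.* Here $B\in\mathcal A$, and there are $|\mathcal S|$ choices of $y$. So $M$ has weight
$$[\mathcal A:\mathcal Z]\cdot\Pr(B\in\mathcal A\text{ is nondegenerate})/P(M).$$
Put $v=q^{\lfloor i/2\rfloor}u^i$. By Lemma 2 the factor at $f$ is $e(v^{2d};q^{-2d})$, multiplied by $1+v^d$ if $i$ is even. By (2), the product over $\phi$ is $e(qv^2;q^{-2})=e(q^iu^{2i};q^{-2})$ for odd $i$. For even $i$ it is
$$\frac{1-qv^2}{1-qv}\,e(qv^2;q^{-2})=\frac{e(q^{i-1}u^{2i};q^{-2})}{1-q^{i/2+1}u^i}.$$
Multiplying over $i$ gives the first formula.

*Orthogonal case.* Here both $B$ and $B(t\,\cdot\,,\cdot)$ must be alternating, which means $h,th\in D_f$ on each cyclic summand. Every polynomial has the form $a^2+tb^2$, so this says $h=0$, that is, $B\in\mathcal Z$. There are $|\mathcal A|$ choices of $y$. So $M$ has weight
$$[\mathcal S:\mathcal A]^{-1}\cdot\Pr(B\in\mathcal Z\text{ is nondegenerate})/P(M).$$
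The factor at $f$ is $e(v^{2d};q^{-2d})$ with $v=q^{-\lceil i/2\rceil}u^i$. By (2), the product over $\phi$ is $e(q^{-b_i}u^{2i};q^{-2})$. ∎

For example, for even $q$ the theorem gives $c(\mathfrak{sp}_2)=q^5+q^4-q^3$ and $c(\mathfrak{so}_4)=q^9+q^8-q^5$. Both agree with direct counts from the brackets.
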